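\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\D}{\mathrm{D}}

\title{Round Trips Determine the Complexity of Pebble Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the pebble motion problem, $n$ labeled pebbles slide one at a time into
the $b=N-n$ blank vertices of an $N$-vertex graph. Kornhauser, Miller, and
Spirakis (FOCS 1984) proved that the worst graphs require $\Theta(N^3)$
moves, and asked for an efficient way to approximate the number of moves
required.

We determine the worst-case number of moves of \emph{every} feasible puzzle
with $b\ge2$ up to a factor $O(\log N\log b)$. The answer is $WN/H$. Here
$W$ is a sum of distances in a \emph{round-trip metric}, in which a long
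corridor may not be used in both directions, and $N/H$ is bounded unless
the graph is almost a cycle. Both parameters, and solutions attaining the
upper bound, are computable in polynomial time. When more than half of the
vertices are occupied, the same formula gives the average optimum.

We also prove that some trees require $\Omega(N^2\log N)$ moves. This
confirms a conjecture of Nakamigawa and Sakuma and, with their upper bound,
settles the extremal problem on trees.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definition of the Pebble Motion Problem}

Let $G$ be a finite simple connected graph with $N$ vertices, distance
function $d$ and diameter $\D(G)$. A \emph{configuration} places $n$
labeled pebbles on distinct vertices, and the other $b=N-n$ vertices are
\emph{blanks}. A \emph{move} slides one pebble to an adjacent blank. An
\emph{instance} is a pair of configurations, and its \emph{optimum} is the
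least number of moves leading from the first to the second. The puzzle is
\emph{feasible} if every instance has a solution. In that case
$\Delta=\Delta(G,n)$ denotes the largest optimum, which is the diameter of
the configuration graph.

As in \cite{NS}, we consider feasible puzzles with $b\ge2$ on graphs other
than cycles. We also assume $n\ge2$. Logarithms are to base two.

\subsection{Background}

Wilson \cite{Wil} solved the reachability problem for one blank, and
Kornhauser, Miller, and Spirakis \cite{KMS} solved it in general. They
proved that $O(N^3)$ moves always suffice and are sometimes needed. They
expected few graphs to be this hard, pointed to the bound $O(N^{3/2})$ for
square grids (see also \cite{Par}), and asked for an efficient algorithm
approximating the number of moves required. Exact optimization is NP-hard
\cite{Gol}, even on grids \cite{RW} and on trees \cite{Gef}.

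The closest earlier work is that of Nakamigawa and Sakuma \cite{NS}. They
proved $\Delta=O(N^2\log N)$ for trees and conjectured that the logarithm
is necessary. For bounded $b$ they obtained
$\Delta=O(n\,\mathrm{CL}(G)\,\D(G))$, where $\mathrm{CL}(G)$ is the largest
length of a shortest cycle through a vertex. They also found strong
restrictions on the graphs of cubic complexity. These upper bounds can
exceed $\Delta$ by a power of $N$, and matching lower bounds were known
only for particular families.

Related questions have been studied for parallel motion, on grid-like
boards \cite{Yu} and on several other classes of graphs \cite{MY}. The
cubic bound of \cite{KMS} is also the main input to the diameter bounds for
friends-and-strangers graphs in \cite{AL}.

\subsection{Our Contributions}

We give one formula for $\Delta$ that holds for all graphs and all numbers
of pebbles.

\medskip\noindent\textbf{Theorem \ref{main} (informal).} \emph{Up to a
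factor $O(\log N\log b)$, the worst-case number of moves is $WN/H$. Here
$W$ is the total length of round trips from a central vertex to the $n$
most remote vertices, and $H$ counts the vertices outside the bare parts of
a dominating cycle.}
\medskip

Ordinary distances cannot replace round trips. Take two equal stars, and
join their centers by an edge and by a path of length $\sqrt N$. The
average distance in this graph is bounded. Nevertheless, up to a
logarithmic factor, $\Delta$ is $N^{3/2}$ with two blanks and $N$ with
three.

The theorem answers the question of \cite{KMS} for the worst case on each
board, and for the average case on each crowded board. It does not give an
approximation guarantee for every individual instance. Our second result
shows that a logarithmic gap in the formula is unavoidable.

\medskip\noindent\textbf{Theorem \ref{tree} (informal).} \emph{Some
instances on trees require $\Theta(N^2\log N)$ moves.}

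\subsection{High-level Technical Overview}

The upper bound has two layers. The inner layer solves a $k$-vertex board
containing a round trip of length $\Omega(k)$ in about $k^3/H$ moves, which
is about $k^2$ unless the board is almost a cycle. It uses the idea of
\emph{presentation} from \cite{NS}: all pebbles of a branch visit one
vertex in turn, where they can be replaced. We need presentation for an
arbitrary number of blanks. To obtain it we control how often a step calls
for many blanks, in the spirit of the tape simulation of Hennie and Stearns
\cite{HS}.

The outer layer is what produces subquadratic bounds. Vertices whose round
trip has length about $D$ are grouped into clusters of size $O(D)$, and
each cluster contains its own return routes. A few clusters together form a
board for the inner layer. Thus we move batches of $D$ pebbles at a cost of
about $D^2$, that is, at about the cost of one round trip per pebble.

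For the lower bound we show that a long corridor lets a pebble through only
in exchange for a move elsewhere in the same cut. We sum this inequality
over a family of cuts taken from the disjoint-paths algorithm of Suurballe
and Tarjan \cite{ST}.

\subsection{Organization}

Section \ref{pre} fixes the notation and Section \ref{results} states the
results. Sections \ref{local}--\ref{long} form the inner layer, and Section
\ref{upper} is the outer layer. Sections \ref{lower} and \ref{trees}
contain the lower bounds. The two lemmas of Section \ref{local} are proved
in the Appendix.

\section{Preliminaries}\label{pre}

\subsection{Feasibility and corridors}

A \emph{$q$-isthmus} is a path of $q$ cut vertices whose edges are bridges
and whose inner vertices have degree two.

\medskip\noindent\textbf{Theorem A} \cite{KMS} (in the form stated in
\cite{NS}). \emph{A puzzle with $b\ge2$ blanks on a connected graph other
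than a cycle is feasible if and only if there is no $b$-isthmus. In that
case a solution of length $O(N^3)$ can be found in polynomial time for
every instance.}
\medskip

A \emph{junction} is a vertex of degree at least three. Our assumptions
imply that $G$ has one. A \emph{corridor} is a maximal path, possibly
closed, whose inner vertices have degree two. Its length is its number of
edges. A corridor is \emph{short} if it ends in a leaf or has length at
most $b-2$, and \emph{long} otherwise. An edge is short or long according
to its corridor.

By Theorem A, every bridge is short, and a corridor ending in a leaf has
length at most $b-1$. We shall use the following evident fact.
\begin{equation}\label{F}
\text{At most $4s+1$ inner vertices of a corridor lie within distance $s$
of a given vertex.}
\end{equation}

\subsection{The two parameters}

Let $G_b$ be the multigraph obtained from $G$ by doubling every short edge.
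It is $2$-edge-connected. The \emph{round-trip distance} $\rho(u,v)$ is the
least total length of two edge-disjoint $u$--$v$ paths in $G_b$. Thus
$2d(u,v)\le\rho(u,v)\le2N$. By Menger's theorem, $\rho(u,v)$ is at most the
number of edges of any $2$-edge-connected subgraph of $G_b$ containing $u$
and $v$. Put
\[
W:=\min_{r\in V(G)}\ \bigl(\text{sum of the $n$ largest values of }
\rho(r,\cdot)\bigr).
\]

A vertex is \emph{deep} if its distance from every junction is at least
$b$. A \emph{series set} is a set of deep vertices that lies on a cycle and
is contained in every cycle that meets it. Let $H$ be $N$ minus the largest
size of a series set, with $H=N$ if there is none. Then $b\le H\le N$.

Minimum-cost flows give $W$ in polynomial time. Two deep vertices on cycles
lie in a common series set exactly when deleting one leaves the other on no
cycle. This is an equivalence relation, so $H$ is also easy to compute.

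\subsection{Conventions on move sequences}

A sequence of moves \emph{performs} a permutation of occupied vertices if
it permutes their pebbles accordingly and returns every other pebble to its
place. An \emph{exchange} of two disjoint sets of equal size is a product
of transpositions along some bijection between them. Given a linear order,
a \emph{monotone swap} is an exchange along the increasing bijection. We
use the following standard facts.

\begin{enumerate}
\item[(P1)] Surplus blanks may be filled with dummy pebbles, whose moves
are omitted.
\item[(P2)] We may make any moves, perform a permutation, and then undo
those moves. The result is the same permutation of pebbles, performed from
the original configuration (cf.\ \cite{KMS,LB}).
\item[(P3)] If $s$ is occupied and $t$ is blank, then $d(s,t)$ moves
interchange their occupancy and preserve that of all other vertices. Hence
the occupied set can be changed into any other $n$-set in at most
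$\min\{W,nN\}$ moves.
\item[(P4)] For $2\le m\le n$, a permutation of $n$ points is a product of
$O(n/m)$ permutations that move at most $m$ points each. If the points are
ordered, it is also a product of $\lceil\log n\rceil$ monotone swaps. To
see this, halve the set recursively. At each level, one monotone swap
exchanges the misplaced elements of all left halves with those of all right
halves.
\end{enumerate}

\section{Results}\label{results}

\begin{thm}\label{main}
There are absolute constants $c_1,c_2>0$ such that every feasible puzzle
with $b\ge2$ satisfies
\[
c_1\,\frac{WN}{H}\ \le\ \Delta(G,n)\ \le\
c_2\,\frac{WN}{H}\,\log N\,\log b .
\]
For every instance, a solution within the upper bound can be computed in
polynomial time. If $n>N/2$, the lower bound holds even for the mean
optimum over all instances.
\end{thm}

\begin{cor}
The number $\Delta(G,n)$ can be approximated in polynomial time within a
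factor $O(\log N\log b)$. If $n>N/2$, the solutions of Theorem \ref{main}
are on average within this factor of optimal.
\end{cor}

If no corridor is long, then $\rho=2d$ and $H=N$. This gives the following
case.

\begin{cor}
Suppose that $G$ is a tree, or that $b\ge3$ and $G$ has minimum degree at
least three. Then $\Delta$ is within a factor $O(\log N\log b)$ of the
largest total distance between the pebbles and their targets. In
particular, $\Delta=O(n\,\D(G)\log N\log b)$.
\end{cor}

\begin{thm}\label{tree}
Let $G$ be a path on $2n+1$ vertices with one pendant vertex attached to
its center. Reversing the order of $n$ pebbles that fill one arm takes
$\Theta(n^2\log n)$ moves. More precisely, it takes at least
$\frac1{16}n^2\ln(n/8)$ moves.
\end{thm}

This is Conjecture 1 of \cite{NS}. Together with the upper bound proved
there, it shows that the worst case over $N$-vertex trees is
$\Theta(N^2\log N)$.

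For these trees $WN/H=\Theta(N^2)$, so the factor $\log N$ in Theorem
\ref{main} cannot be removed. It is also needed for bounded $b$, because
two equal cycles sharing a vertex have $\Delta=\Theta(N^2\log N)$
\cite{NS}. The lower bound of Theorem \ref{main} is attained on square
grids.

\section{Local Exchanges at a Junction}\label{local}

In this section and the next, $K$ is a connected graph on $k$ vertices that
has a junction and has no $\beta$-isthmus, where $\beta\ge2$.

A \emph{workspace} is a connected set of blanks. A workspace of size
$j\ge2$ can be \emph{advanced} along a path at a cost of at most $j$ moves
per edge. The pebble on the next vertex slides through the workspace to a
leaf of a spanning tree, other than the current vertex of the path. This
pebble is then adjacent to the new workspace.

The first lemma is a variant of the sorting routine at a branch vertex in
\cite{NS}.

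\begin{la}\label{sort}
Let $z$ be a junction, and let $z,p_1,\dots,p_g$ be a path with
$p_1,\dots,p_g$ occupied. Given a workspace of size $g+1$ containing $z$,
any permutation of $p_1,\dots,p_g$ can be performed in $O(g^2\log2g)$
moves.
\end{la}

\begin{la}\label{swap}
Let $U$ be a workspace containing a junction $z$. Any two pebbles adjacent
to $U$ can be transposed
\begin{enumerate}
\item[(a)] in $O(|U|)$ moves, if $U$ contains two neighbors of $z$;
\item[(b)] in $O(L)$ moves, if $U$ is a nontrivial path that ends at $z$,
has inner vertices of degree two, and lies on a cycle of length $L$;
\item[(c)] in $O(k)$ moves, if $|U|=\beta$.
\end{enumerate}
\end{la}

\section{Presentation with Many Blanks}\label{feeds}

A \emph{feed} of a set $Y$ of $m$ occupied vertices consists of a
\emph{port} $p\in Y$ and $m$ permutations of $Y$, called \emph{steps}. We
require that the pebbles standing on $p$ after the successive steps be
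distinct. Each step \emph{presents} the pebble that it leaves on $p$, and a
pebble not yet presented is \emph{new}. If a presented pebble is replaced
by another, the latter takes over its role, and the later presentations are
unaffected.

A path $p_1,\dots,p_\ell$ has the following \emph{halving feed} with port
$p_1$. Present the first $\lceil\ell/2\rceil$ pebbles recursively, bring
the others to the front, and present them recursively. Each step permutes
an initial segment, whose length $g$ is the \emph{size} of the step. At
depth $i$ of the recursion there are at most $2^i$ steps, each of size at
most $\lceil\ell/2^i\rceil$. Hence, for $j\ge2$, fewer than $4\ell/j$ steps
have size at least $j$. It follows that
\begin{equation}\label{halving}
\sum g=O(\ell\log2\ell),\qquad \sum g^2\log2g=O(\ell^2\log2\ell).
\end{equation}

\subsection{A branch at a junction}

\begin{la}\label{feed}
Let $z$ be a junction, and let $Y$ be a component of $K-z$ with $m$
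vertices, all occupied. Then $Y$ has a feed whose port is adjacent to $z$
and whose steps have \emph{demands} $d_1,\dots,d_m\in[2,\beta]$ with the
following properties.
\begin{enumerate}
\item[(i)] For every $j$, at most $18m/j$ steps have demand at least $j$.
In particular, $\sum d_a=O(m\log\beta)$.
\item[(ii)] Step $a$ can be performed with any workspace of size $d_a$
containing $z$. The total number of moves is $O(m^2\log\beta)$.
\end{enumerate}
\end{la}

\begin{proof}
We use induction on $m$. In each of two cases we single out $s\ge1$
vertices of $Y$. The rest of $Y$ consists of \emph{children}, which are
components hanging from junctions among these $s$ vertices. The children
have feeds by induction, and each of their steps is used once.

We show that the additional work is $O(sm\log\beta)$. The squared sizes of
the children sum to at most $m(m-s)$, so this proves (ii). Property (i) is
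trivial for $j\le2$.

\medskip\noindent\emph{Case 1: $z$ has at least two neighbors in $Y$.}
These neighbors lie with $z$ in one biconnected component $B$. Take an
$st$-numbering $v_1,\dots,v_s,z$ of $B$ \cite{LEC}. Thus $v_1$ is adjacent
to $z$, every other vertex has an earlier neighbor, and every $v_i$ has a
later one. Choose an increasing path $P_i$ from $v_1$ through $v_i$ to a
neighbor of $z$, with $P_1=v_1$. The \emph{rotation} $R_i$ shifts the
pebbles of $P_i$ forward and sends the last one through $z$ to $v_1$. It
costs $O(s)$ moves.

The port is $v_1$. For $i=1,\dots,s$, first make the step $R_i$. Then treat
each step of each child at $v_i$ as follows: perform it, transpose $v_i$
with the port of the child, and apply $R_i$. These three actions form one
step of our feed.

Just before any rotation $R_i$, the vertices $v_1,\dots,v_{i-1}$ hold
presented pebbles and $v_i,\dots,v_s$ hold new ones. So $R_i$ presents a
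new pebble, and afterwards the presented pebbles of $B$ are exactly those
on $v_1,\dots,v_i$. Hence we have a feed.

To perform a child's step of demand $d$, advance $d$ blanks through $B$ to
$v_i$, and return them afterwards. This costs an extra $O(sd)$ moves. For
the transposition, advance two blanks to $v_i$. They then occupy an edge of
$B$, and both pebbles are adjacent to them. So Lemma \ref{swap}(b) and (P2)
give the transposition in $O(s)$ moves.

Each step thus has demand $2$ or inherits the demand of a child's step.
This gives (i), and the additional work is $O(sm\log\beta)$.

\medskip\noindent\emph{Case 2: $z$ has one neighbor in $Y$.}
Then $Y$ begins with a corridor $z,p_1,\dots,p_s$ of bridges. Either $p_s$
is a leaf and $s\le\beta-1$, or $p_s$ is a junction and $s\le\beta-2$. The
children hang from $p_s$, and the port is $p_1$.

The feed proceeds in rounds. Each round runs the halving feed on
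$p_1,\dots,p_s$. By Lemma \ref{sort}, a step of size $g$ has demand $g+1$,
and a round costs $O(s^2\log\beta)$.

Between rounds we \emph{refill} the corridor. Run the mirror image of the
halving feed, which brings the corridor pebbles to $p_s$ in turn. Each
time, perform the next step of a child, and transpose $p_s$ with the port
of that child. A refill is merged into the following step. The last refill
may be incomplete; a step that would then present an old pebble is merged
into the next step, or dropped if there is none. There are at most $2m/s$
rounds.

The demand of a refill is the maximum of $s+2$ and the demands of the
children's steps within it. To perform it, list $s+2$ vertices of the
workspace as $u_0=z,u_1,\dots,u_{s+1}$, with every prefix connected.
\emph{Stow} the pebbles of $p_1,\dots,p_s$ on $u_{s+1},\dots,u_2$
respectively, in $O(s^2)$ moves. Now $U'=\{u_1,z,p_1,\dots,p_s\}$ is a
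workspace. We carry out the whole refill in this state, and unstow at the
end.
\begin{itemize}
\item A mirrored step of size $g$ permutes the last $g$ pebbles stowed.
Bring them out to $p_1,\dots,p_g$, apply Lemma \ref{sort}, and stow them
again. This takes $O(g^2\log2g)$ moves.
\item The pebble on $u_2$ and the port of a child are both adjacent to
$U'$. Lemma \ref{swap}(a) transposes them in $O(s)$ moves.
\item A child's step of demand $d\le s+2$ is performed with a subset of
$U'$.
\item For a child's step of demand $d>s+2$, unstow, advance $d$ blanks to
$p_s$, perform the step, and undo the preparations. The extra cost is
$O(s^2+sd)=O(sd)$.
\end{itemize}
By \eqref{halving} and property (i) for the children, the additional work
is $O(sm\log\beta)$.

It remains to check (i). If $j>s+2$, then every step of demand at least $j$
contains such a step of a child, and induction applies. If $3\le j\le s+2$,
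each round together with its refill contains at most
$1+4s/(j-1)\le9s/j$ such steps. In total there are at most $18m/j$.
\end{proof}

\subsection{Components around a workspace}

\begin{la}\label{hub}
Let $U$ be a workspace of size $\beta$ containing a junction, and let all
other vertices be occupied. Every component $Z$ of $K-U$ has a feed whose
port is adjacent to $U$ and whose steps take $O(|Z|\,k\log\beta)$ moves in
total.
\end{la}

\begin{proof}
We repeat the construction of Lemma \ref{feed}, using that lemma for the
children. We can now afford $O(k)$ moves for each pebble or blank that is
fetched.

Suppose that at least two edges join $Z$ to $U$. Contract $U$ to a vertex
$z$ and use Case 1, where $B$ may consist of parallel edges. In a rotation,
the last pebble crosses $U$ to reach $v_1$. Every edge of $B$ lies on a
cycle of $K$, so Lemma \ref{swap}(b) still applies.

Suppose that only one edge joins $Z$ to $U$. This edge is a bridge. Since
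$U$ is connected and contains a junction, the corridor of the edge has the
form $z,q_1,\dots,q_a,p_1,\dots,p_s$, with $a\ge0$. Here $z\in U$ is a
junction, the $q_i$ lie in $U$, and the $p_i$ lie in $Z$. The workspace
$U\setminus\{q_1,\dots,q_a\}$ has $\beta-a\ge s+1$ vertices, and at least
$s+2$ if $p_s$ is a junction. Use Case 2 with this workspace, adding the
$q_i$ to $U'$. The only changes are that pebbles cross the blanks $q_i$ on
their way to $z$, and that large demands are met by advancing blanks from
the whole of $U$.

In both cases the bound follows from \eqref{halving} and Lemma
\ref{feed}(i).
\end{proof}

\section{Boards with a Long Cycle or a Balanced Cut Vertex}\label{long}

In this section $K$ is the board of a feasible puzzle with $k$ vertices,
$b$ blanks and parameter $H$. Fix $0<\delta\le1/4$. Implied constants may
depend on $\delta$, so we may assume that $k$ is large.

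\begin{prop}\label{quad}
Suppose that $K$ has a cycle of length at least $\delta k$, or a vertex
whose removal leaves two mutually nonadjacent parts with at least
$\delta k$ vertices each. Put $T=(k^3/H)\log b$. Then any two disjoint sets
of pebbles of equal size can be exchanged in $O(T)$ moves, and any
permutation can be performed in $O(T\log k)$ moves.
\end{prop}

By (P1)--(P3) we may keep any number $\beta\le b$ of blanks for which the
puzzle remains feasible, and we may choose where they stand.

\subsection{Two independent groups}

\begin{la}\label{two}
Let $2\le\beta\le b$, and suppose that $K$ has no $\beta$-isthmus. Let $U$
be a connected set of $\beta$ vertices containing a junction. Suppose that
the components of $K-U$ can be divided into two groups with
$\Omega(k-\beta)$ vertices each. Then an exchange takes
$O((k-\beta)k\log\beta)$ moves, and a permutation takes $O(\log k)$ times
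as many.
\end{la}

\begin{proof}
Put the blanks on $U$. Concatenate the feeds of Lemma \ref{hub} within each
of the groups $A$ and $B$. Order the vertices of $A$, and then those of
$B$, by the times at which their pebbles are presented.

Consider $X\subseteq A$ and $Y\subseteq B$ of equal size. For
$i=1,2,\dots$, run the two feeds until the $i$th pebbles of $X$ and $Y$ are
on their ports, and transpose them by Lemma \ref{swap}(c). Finally undo all
steps of the feeds. This performs the monotone swap of $X$ and $Y$ in
$O((k-\beta)k\log\beta)$ moves.

If $X$ and $X'$ lie in the same group and $Y$ lies in the other, the swaps
$(X,Y)$, $(X',Y)$, $(X,Y)$ compose to the monotone swap of $X$ and $X'$.
Any monotone swap splits into $O(1)$ pieces of these two kinds. Now use
(P4).
\end{proof}

\begin{la}\label{isthmus}
If a longest isthmus of $K$ has $i=\Omega(k)$ vertices, then Lemma
\ref{two} applies with $\beta=i+1$.
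\end{la}

\begin{proof}
The corridor of this isthmus has length $\beta-2$, or $\beta-1$ if it ends
in a leaf. Deleting its edges and inner vertices leaves two sides $A$ and
$B$, with $|A|\ge|B|$. Its end $z\in A$ is a junction, and $|A|\ge3$. Also
$k-\beta\le2|A|$.

Put $j=\min\{\beta,\lceil|A|/2\rceil\}\ge2$. Let $U$ consist of $j$
connected vertices of $A$, including $z$, and the next $\beta-j$ vertices
of the corridor. At least $|A|/3$ vertices remain in $A$, and at least
$j-1$ remain on the other side. Both numbers are $\Omega(k-\beta)$.
\end{proof}

So we may assume that there is no $\lfloor\delta k/4\rfloor$-isthmus, and
we take
\[
\beta=\min\{b,\lfloor\delta k/4\rfloor\}.
\]
If $K$ has a vertex as in Proposition \ref{quad}, let $U$ be a connected
set of $\beta$ vertices containing it. Then $U$ contains a junction, since
otherwise it would lie in a corridor of bridges containing a
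$\beta$-isthmus. Lemma \ref{two} therefore settles this case.

\subsection{A long cycle}

Let $C$ be a cycle of length $c\ge\delta k$. Put $h=k-c$ and
$c'=c-\beta=\Omega(k)$. We keep the blanks on an arc of $C$, the
\emph{gap}, which ends at a vertex $x$. The $c'$ pebbles on $C$ form a
cyclic sequence, the \emph{ring}. The pebble next to $x$ is \emph{marked}.

A \emph{skip} takes the marked pebble across the gap and shifts the others,
so that its successor becomes marked. It costs $O(k)$ moves. Rotating the
gap and the ring together moves $x$ by one vertex and keeps the mark, also
in $O(k)$ moves.

\medskip\noindent\emph{Pushes.}
Each component $Z$ of $K-C$ has an \emph{entry} $x\in C$ and a sequence of
$|Z|$ \emph{pushes}, made while the gap ends at $x$. A push takes the
marked pebble into $Z$ and passes the mark to its successor. It also
releases an original pebble of $Z$ to some place in the ring. The cyclic
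order of the other ring pebbles is unchanged.

If at least two edges join $Z$ to $C$, contract $C$ and use Case 1 of Lemma
\ref{feed}, with $x$ adjacent to $v_1$. Replace each rotation $R_i$ by the
following operation. Let $y\in C$ be adjacent to the last vertex of $P_i$.
Make $y$ blank by sliding pebbles along $C$, and shift $P_i$ so that its
last pebble enters $y$. Then move the marked pebble through $x$ to $v_1$,
and restore the gap. Each ring pebble moves $O(1)$ steps, except that the
released one may have to cross the gap first. So the cost is $O(k)$. The
invariant of Case 1 holds with ``pushed'' in place of ``presented''.

If one edge joins $Z$ to $C$, use the feed of Lemma \ref{feed}, and follow
each step by the same operation with the port in place of $P_i$.

We take the components in the cyclic order of their entries. All $h$
pushes, together with the changes of entry, cost
\[
O(T_0),\qquad\text{where }T_0=k^2\log\beta .
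\]
The pushes act on the vertices outside $C$ in a fixed way. So after a given
number of pushes, the position of the $a$th pushed pebble depends only on
$a$.

\begin{la}\label{ontoring}
Any set $X$ of at most $c'/2$ pebbles can be brought onto $C$ in $O(T_0)$
moves.
\end{la}

\begin{proof}
Make all $h$ pushes, skipping the marked pebble whenever it belongs to $X$.
Between two skips of the same pebble, at least $c'/2$ pebbles are pushed.
Hence there are at most $|X|(1+2h/c')=O(k)$ skips.
\end{proof}

\begin{la}\label{ringpush}
Order the ring starting from the marked pebble. If $h\ge2$, a monotone swap
on the ring can be performed in $O(kT_0/h)$ moves.
\end{la}

\begin{proof}
It suffices to swap sets $X,Y$ of size $m\le\min\{h,c'\}/2$ in $O(T_0)$
moves. Going round the ring twice, push the pebbles of $X$ in order and
then those of $Y$, skipping all others. Call this sequence of moves
$\lambda_{X,Y}$. It takes the $2m$ pebbles to vertices $t_1,\dots,t_{2m}$
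that do not depend on $X$ and $Y$. The same holds for the final position of
the gap.

Let $X_0$ and $Y_0$ be the odd and the even pebbles among the first $2m$ of
the ring. Let $w$ be a neighbor of the first entry outside $C$. The marked
pebble can be transposed with the pebble on $w$ in six moves. Three such
transpositions, separated by a skip and its inverse, transpose two
consecutive ring pebbles. So the monotone swap $\sigma$ of $X_0$ and $Y_0$
costs $O(k^2)$.

Now apply in turn $\lambda_{X,Y}$, $\lambda_{X_0,Y_0}^{-1}$, $\sigma$,
$\lambda_{X_0,Y_0}$ and $\lambda_{X,Y}^{-1}$. The middle three perform the
product of the transpositions $(t_a\,t_{m+a})$. Hence all five perform the
monotone swap of $X$ and $Y$.
\end{proof}

\begin{la}\label{ringwindow}
Suppose that $\beta\ge3$ and that $C$ contains $p\ge1$ junctions at mutual
distance at least $2\beta$ along $C$. Then any permutation of the ring can
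be performed in $O(kT_0/(p\beta))$ moves.
\end{la}

\begin{proof}
Put $t=\lfloor(\beta-1)/2\rfloor$, and number the places of the cyclic
sequence $0,\dots,c'-1$. In one \emph{round}, the gap travels forward from
the first junction to the last and returns. Then we make $t$ skips. At each
junction, Lemma \ref{sort} permutes the \emph{window} formed by the next
$2t$ places. A round costs $O(\beta k\log\beta)$. The $p$ windows are
disjoint, and each advances by $t$ places per round.

In every round, sort each window according to the target order. If a window
straddles the places $c'-1$ and $0$, sort its two parts separately. One
passage of a window from $0$ to $c'-1$ carries the $t$ largest unfinished
pebbles to their final places. The windows follow one another without
overlapping, so the passages act as if they were made consecutively.

We need $\lceil c'/t\rceil$ passages, and $p$ of them start in every
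$\lceil c'/t\rceil$ rounds. Thus $O(k^2/(p\beta^2))$ rounds suffice.
Finally, undo the skips.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
Only the case of a long cycle remains. By Lemma \ref{ontoring} and (P4), it
suffices to perform monotone swaps on the ring in $O(kT_0/H)$ moves.

A \emph{shortcut} is a path with its ends on $C$ and its inner vertices off
$C$ that is shorter than both arcs between its ends. As long as $c>0.9k$
and there is a shortcut, substitute it for the shorter arc. This keeps
$c\ge\delta k$. If we reach $c\le0.9k$, then Lemma \ref{ringpush} applies
with $h\ge H/10$.

Otherwise $C$ has no shortcut, and in particular no chord. The neighbors on
$C$ of a component $Z$ of $K-C$ then lie in an arc with at most
$2|Z|+3\le5|Z|$ vertices. The deep vertices of $C$ outside all these arcs
form a series set. Take a maximal family of junctions as in Lemma
\ref{ringwindow}, of size $p$. Then $p\le5h$, and at most $p(4\beta+2b)$
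vertices of $C$ are not deep. Hence
\[
H\le6h+6pb .
\]

If $\beta<b$, then $\beta=\Omega(k)$ and Lemma \ref{ringwindow} suffices.
That lemma also suffices if $\beta=b\ge3$ and $p\beta\ge h$. In the
remaining cases $H=O(h)$. We then use Lemma \ref{ringpush} if $h\ge2$, and
Theorem A otherwise.
\end{proof}

\section{General Boards: The Upper Bound in Theorem \ref{main}}\label{upper}

Fix a vertex $r$ attaining $W$. Write $\rho(v)=\rho(r,v)$,
$R=\sum_v\rho(v)$ and $V_D=\{v:\rho(v)\le D\}$. Call a subgraph of $G_b$
\emph{protected} if it is $2$-edge-connected.

Let $L_v$ be the union of an optimal pair of $r$--$v$ paths. It is
protected, has $\rho(v)$ edges, and lies in $V_{\rho(v)}$. Hence each $V_D$
induces a protected subgraph. A \emph{scale} is a power of two $D$ such
that $D/2<\rho(v)\le D$ for some vertex $v$, and we say that $v$ has scale
$D$.

\subsection{Clusters}

We use the theorem of Alon and Tarsi \cite{AT} that a bridgeless multigraph
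with $m$ edges can be covered, in polynomial time, by cycles of total
length at most $5m/3$.

\begin{la}\label{cover}
There are protected subgraphs $K_i\ni r$, called \emph{clusters}, with
scales $D_i$, such that $K_i$ lies in $V_{D_i}$ and has $O(D_i)$ edges.
Every vertex of scale $D$ lies in a cluster of scale $D$, and
\[
\sum_iD_i=O(N),\qquad\sum_iD_i^2=O(R).
\]
\end{la}

\begin{proof}
For a scale $D<16$, take $L_v$ for each vertex $v$ of that scale. Let
$D\ge16$, $a=D/16$ and $M=|V_D\setminus V_a|$. It suffices to cover the
vertices of scale $D$ by $O(M/D)$ clusters, because each vertex $v$ is
counted in $M$ for at most four values of $D$, all below $16\rho(v)$.

Contract $V_a$ in $G_b[V_D]$. Take a $2$-edge-connected spanning subgraph
with at most $2M$ edges, and cover it by cycles of total length at most
$4M$. In $G_b$, each member of the cover is a cycle avoiding $V_a$ or a
path with both ends in $V_a$. We form protected \emph{items} from them.
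\begin{itemize}
\item A member of length at least $a$ is cut into paths of length between
$a$ and $2a$. Such a path with ends $x,y$, together with $L_x\cup L_y$, is
an item. Its weight is the length of the path.
\item A cycle of length less than $a$ avoiding $V_a$ is an item. Its weight
is its length.
\item A path of length less than $a$ with ends $x,y\in V_a$ is discarded.
Adding $L_x\cup L_y$ to it shows that its vertices have $\rho\le3a$.
\end{itemize}
The weights are at most $2a$ and sum to at most $4M$. An item of weight $w$
has $O(w)$ edges.

Join two items if their paths or cycles share a vertex. A vertex $v$ of
scale $D$ lies on the path or cycle of some item. We claim that the
component of this item has weight at least $a$. If not, the component
consists of cycles avoiding $V_a$, and their union is protected. Some edge
of the cover leaves this union, and that edge must belong to a discarded
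path. Then $\rho(v)\le3a+a<D/2$, a contradiction.

A component of weight $w\ge a$ can be covered by $O(w/a)$ connected sets of
items, each of weight at most $4a$. To find them, root a spanning tree and
take a lowest node whose subtree has weight at least $a$. Group the
subtrees of its children into groups of weight less than $2a$, all but one
of weight at least $a$. Add the node to each group, delete its subtree, and
repeat. What remains at the end is one further set.

The union of each set is protected. Adding $L_x$ for one of its vertices
$x$ makes it a cluster.
\end{proof}

\begin{la}\label{dich}
Let $K\subseteq G$ be connected and contain $r$ and $v$, where
$\rho(v)>8$. Suppose that every bridge of $K$ separating $r$ from $v$ is
short in $G$. Then $K$ has a cycle of length at least $\rho(v)/4$, or a
vertex separating two parts with at least $\rho(v)/8$ vertices each.
\end{la}

\begin{proof}
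Let $r=z_0,z_1,\dots,z_q=v$ be the chain of cut vertices between $r$ and
$v$. In the $i$th block take a cycle through $z_{i-1}$ and $z_i$, or the
doubled edge if the block is a bridge. The lengths sum to at least
$\rho(v)$. If each is less than $\rho(v)/4$, then some $z_i$ has total
length at least $\rho(v)/4$ on each side. Each side then has at least
$\rho(v)/8$ vertices other than $z_i$.
\end{proof}

\subsection{Few pebbles on a board of large diameter}

Suppose that $n\le N/10$ and $\D(G)\ge4n$. Some geodesic from $r$ has
length at least $\D(G)/2$, so $W=\Omega(n\,\D(G))$. If some junction has a
path of $n$ vertices and a disjoint connected set of $n+1$ vertices as in
Lemma \ref{sort}, then (P3) and that lemma solve every instance in
$O(W+n^2\log n)=O(W\log N)$ moves.

Assume that there is no such junction. Consider a geodesic of length $4n$.
None of its vertices at distance at least $n$ from both ends is a junction.
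So there is a corridor $Q$ with more than $2n$ inner vertices.

Let $z$ be a junction at an end of $Q$, and delete the first $n$ inner
vertices of $Q$ after $z$. By assumption, the component containing $z$ has
at most $n$ vertices. Therefore $Q$ consists of bridges, and each of its
sides has at most $n$ vertices.

Thus $N\le2\D(G)$, and a longest isthmus contains all but at most $2n$
vertices. By (P3) and Lemma \ref{isthmus}, every instance is solved in
$O(nN\log N\log b)=O(W\log N\log b)$ moves.

\subsection{Operations at one scale}

From now on, either $n>N/10$ or $\D(G)<4n$. Let $D_0$ be the scale of the
vertex with the $\lceil n/2\rceil$th largest value of $\rho$. Then
\[
nD_0\le4W,\qquad|V_{D_0}|\ge N/2,\qquad D_0=O(n).
\]
The last bound is clear if $n>N/10$. If $n\le N/10$, a long corridor would
force $\D(G)\ge4n$, so $\rho=2d<8n$.

If $n>N/10$, then $R\le10W$, and we let $D^*$ be the largest scale.
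Otherwise we let $D^*=D_0$. Let $\varepsilon>0$ be a small absolute
constant.

Suppose that $D^*>\varepsilon N$. Then $W=\Omega(N^2)$. This follows from
Lemma \ref{cover} if $n>N/10$, and from the displayed bounds otherwise.
Lemma \ref{dich} and Proposition \ref{quad}, applied to $G$ itself, give
the theorem. So assume that $D^*\le\varepsilon N$.

Merge the clusters of scale at most $D_0$ into $O(N/D_0)$ clusters with
$O(D_0)$ edges each, and assign them scale $D_0$. Lemma \ref{cover} now
gives, for $n>N/10$,
\begin{equation}\label{budget}
\sum_iD_i^2=O(ND_0+R)=O(W).
\end{equation}
Let $\kappa\ge1$ be an absolute constant such that every $K_i$ has at most
$\kappa D_i$ edges.

Take $g=\lceil\gamma D_0\rceil$, where $\gamma>0$ is a small constant.
Greedily choose disjoint \emph{batches} of $g$ vertices, each inside one
cluster of scale $D_0$. Fewer than $g$ vertices per cluster are left over,
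so the batches cover at least $N/4$ vertices. List these vertices batch by
batch.

By (P3), at a cost of $O(W)$, we may assume that the initial and target
configurations have the same occupied set, chosen as follows. The first
$\min\{b,\lfloor N/10\rfloor\}$ listed vertices are blank. The next
$\min\{n,\lfloor N/10\rfloor\}$ listed vertices are occupied, and we denote
this set by $I$. The remaining pebbles are placed arbitrarily.

\begin{la}\label{scale}
Let $D$ be a scale with $D_0\le D\le D^*$. Let $X$ be a set of occupied
vertices covered by clusters whose scales are at most $D$ and sum to
$O(D)$. Then an exchange within $X$ takes $O(D^2\log b)$ moves, and a
permutation of $X$ takes $O(D^2\log N\log b)$ moves.
\end{la}

\begin{proof}
Let $K'\subseteq G$ be the union of the following protected subgraphs: the
given clusters, $L_v$ for one vertex $v$ of scale $D$, and the clusters of
the batches containing the first $\lceil4\kappa D\rceil$ listed vertices.
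Then $K'$ lies in $V_D$, and all its bridges are short.

At each junction of $G$ in $K'$, add edges of $G$, with their ends, until
its degree is at least three. Call the result $K$. It has $k=\Theta(D)$
vertices, where $k\ge4\kappa D$. For small $\varepsilon$ it contains
$b'\ge\min\{b,2D+4\}$ blanks.

By \eqref{F}, a part of a corridor of $G$ lying in $V_D$ has length at most
$2D+2$. In particular $K$ has a junction. A corridor of bridges in $K$ is
either a single added pendant edge or a part of a short corridor of $G$.
Unless it ends in a leaf of $K$, it is a whole corridor of $G$ between two
junctions. So $K$ has no $b'$-isthmus, and the puzzle on $K$ is feasible.

Let $u$ belong to a series set of this puzzle. Its corridor in $K$ has
length at least $2b'\ge4$, so it contains no added vertex and is a corridor
of $G$. Thus $2b'\le2D+2$. It follows that $b'=b$ and that this corridor is
long in $G$. Now $u$ lies in one of the protected subgraphs forming $K'$,
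and the edges at $u$ are not doubled. So $u$ lies on a cycle of $K$ of
length at most $\kappa D\le k/4$. Hence the parameter $H$ of this puzzle is
at least $3k/4$.

If $D$ is bounded, feasibility suffices. Otherwise apply Lemma \ref{dich}
to $v$, and then Proposition \ref{quad} to $K$.
\end{proof}

\subsection{Completion of the proof}

Put $T^*=W\log N\log b$. We first perform an arbitrary permutation of $I$.
The batches divide $I$ into $q=O(n/D_0)$ pieces.

Split the pieces into two halves, and pair the misplaced pebbles of the two
halves in order. The pairs form $O(q)$ runs, each involving just two
pieces, and one exchange settles each run. Recursing on the halves,
$O(q\log N)$ exchanges put every pebble into its correct piece. Then
permute each piece. By Lemma \ref{scale}, the total cost is
\[
O(qD_0^2\log N\log b)=O(T^*).
\]
If $n\le N/10$, then $I$ holds all the pebbles and we are done.

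Let $n>N/10$. By (P4) it suffices to permute a set $X$ of at most $|I|$
pebbles in $O(T^*)$ moves. Permute $I$ so that the pebbles of $X$ in $I$
come last. Partition the other pebbles of $X$ into sets $X_i$ lying in
$K_i$, and exchange these sets with consecutive intervals at the beginning
of $I$.

The interval for $X_i$ meets $O(D_i/D_0)$ batches, so Lemma \ref{scale}
applies at scale $D_i$. By \eqref{budget}, all these exchanges cost
$O(W\log b)$. Now $X$ lies in $I$. Permute it there, and undo the
preparations.

Every construction above runs in polynomial time. This proves the upper
bound. \qed

\section{General Boards: The Lower Bound in Theorem \ref{main}}\label{lower}

We may assume that $N$ is large. We prove that $\Delta=\Omega(W)$ always,
and that $\Delta=\Omega(N^3/H)$ if $H\le N/10$. Since $W\le2N^2$, these two
bounds give the theorem.

When $n>N/2$, we choose the initial and target configurations independently
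and uniformly at random, and fix an optimal solution for each instance. Let
$x_e$ be the expected number of moves along the edge $e$. Write
$x(F)=\sum_{e\in F}x_e$, and let $\mu=\sum_ex_e$ be the mean optimum.

\subsection{At most half of the vertices are occupied}

Let $n\le N/2$. Take any $n$-set $S$, and let $r\in S$ minimize
$a=\sum_{u\in S}d(r,u)$. A random permutation of pebbles on $S$ needs at
least $a$ moves on average. Let $W'$ be the sum of the $n$ largest
distances from $r$. Moving the pebbles from $S$ to the corresponding
vertices needs at least $W'-a$ moves. So $\Delta\ge W'/2$.

If all corridors are short, then $W\le2W'$. Otherwise some corridor has
length at least $N/2-1$. Then \eqref{F} gives $W'=\Omega(nN)=\Omega(W)$.

\subsection{Round trips are necessary}

\begin{la}\label{cut}
Let $P=v_1\cdots v_b$ be a path whose inner vertices have degree two.
Partition the vertices other than these inner vertices into sets
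$A\ni v_1$ and $B\ni v_b$. Let $F$ be the set of edges between $A$ and $B$
that are not on $P$. If $q$ pebbles start in $B-v_b$ and end in $A-v_1$,
then at least $q$ moves use $F$.
\end{la}

\begin{proof}
List the pebbles in $B-v_b$, then those on $P$ from $v_b$ to $v_1$, and
then those in $A-v_1$. Call the first $|B|-1$ pebbles red. Since
$n=(|A|-1)+(|B|-1)$, every pebble in $B-v_b$ is red, and no pebble in
$A-v_1$ is red.

The order within these two sets is therefore immaterial. So a move outside
$F$ can be regarded as preserving the list, and it preserves the red set. A
move along $F$ relocates one entry of the list, so at most one pebble stops
being red.
\end{proof}

Let $n>N/2$. Choose $r$ minimizing $\Lambda=\sum_vd(r,v)$. Each pebble must
travel to its target, so $\mu\ge n\Lambda/N\ge\Lambda/2$.

Let $\mathcal T$ be a breadth-first search tree rooted at $r$. The subtree
of any child of $r$ has at most $N/2$ vertices, since otherwise that child
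would be a better choice than $r$. Put
\[
f(v)=\rho(r,v)-2d(r,v)\ge0 .
\]
As $W\le2\Lambda+\sum_vf(v)$, it suffices to show that
$\sum_vf(v)=O(\mu)$.

For an integer $t\ge0$, let $\mathcal S_t$ be the set of components of the
forest induced in $\mathcal T$ by $\{v:f(v)>t\}$. Then
\[
\sum_vf(v)=\sum_t\sum_{S\in\mathcal S_t}|S|,
\]
and each $S$ has at most $N/2$ vertices. Let $e_S$ be the tree edge above
the top vertex of $S$. Let $\partial S$ be the set of edges of $G$ leaving
$S$, with $e_S$ omitted if it is long. A long edge is not a bridge, so
$\partial S\ne\emptyset$.

The next lemma is the invariant behind the algorithm of \cite{ST}.

\begin{la}\label{moat}
If $S\in\mathcal S_t$, $uw\in\partial S$ and $w\in S$, then $f(w)\le t+2$.
\end{la}

\begin{proof}
Replace each edge of $G_b$ by two opposite arcs. Give the arc $yz$ the cost
$1+d(r,y)-d(r,z)\in[0,2]$, so that the downward arcs of $\mathcal T$ cost
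nothing. Then $f(v)$ is the least cost of two arc-disjoint paths from $r$
to $v$, because opposite uses of an edge can be canceled. If $uw=e_S$, then
this edge is short, and we use its second copy. Thus the arc $uw$ is not a
downward tree arc.

Since $u\notin S$, the tree path between $u$ and $w$ contains a vertex $v$
with $f(v)\le t$. Consider the digraph consisting of the downward tree
arcs, an optimal pair of paths to $v$, and the arc $uw$. Its cost is at
most $t+2$. By Menger's theorem it suffices to show that $w$ remains
reachable from $r$ when any one arc is deleted.

We may assume that the deleted arc lies on the tree path to $w$. If it does
not lie on the tree path to $u$, we reach $w$ through $u$. If it does, then
it lies above the last common ancestor of $u$ and $w$. We can still reach
$v$, and from $v$ we descend to $u$ or to $w$.
\end{proof}

The lemma has two consequences. First, an edge belongs to $\partial S$ for
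at most four pairs $(t,S)$, so
\begin{equation}\label{pack}
\sum_t\sum_{S\in\mathcal S_t}x(\partial S)\le4\mu .
\end{equation}
Second, every component loses a vertex when $t$ increases by two.

Call $S$ \emph{exceptional} if $e_S$ is long and $|S|<2b$. We claim that
every other $S$ satisfies
\begin{equation}\label{flow}
x(\partial S)\ge|S|/16 .
\end{equation}
If $e_S$ is short, then $\partial S$ is a whole cut, and on average
$n|S|(N-|S|)/N^2\ge|S|/4$ pebbles must leave $S$.

Suppose that $e_S$ is long and $|S|\ge2b$. Take $b$ consecutive vertices
$v_1,\dots,v_b$ of its corridor such that $e_S=v_jv_{j+1}$ and
$v_{j+1}\in S$. Since $S$ is a subtree with more than $b$ vertices, it
contains $v_{j+1},\dots,v_b$. The vertices $v_j,v_{j-1},\dots$ are
ancestors of $S$ until $r$ is reached. If $r$ is an inner vertex of this
sequence, its other subtree has at least $N/2-1\ge b$ vertices and contains
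the rest of the sequence. So $v_1,\dots,v_j\notin S$.

Apply Lemma \ref{cut} with $B=S\setminus\{v_2,\dots,v_{b-1}\}$. Then
$F\subseteq\partial S$. Using $2b\le|S|\le N/2$, we obtain
\[
x(\partial S)\ge\frac{n(|S|-b)(N-|S|-b)}{N^2}\ge\frac{|S|}{16}.
\]

It remains to bound the exceptional sets. Let $V'$ be the set of vertices
whose tree path from $r$ contains a long edge. Exceptional sets lie in
$V'$. By the second consequence of Lemma \ref{moat}, a vertex lies in an
exceptional set for at most $4b$ values of $t$. So it suffices to show that
$b|V'|=O(\Lambda)$. This is clear if $b\le20$, so let $b>20$.

Suppose that $r$ is an inner vertex of a long corridor. In one direction
the corridor continues for at least $(b-1)/2$ edges, and the subtree in
that direction has at least $N/2-1$ vertices. At most $b/4$ of them have
depth at most $b/4$. Hence $\Lambda=\Omega(bN)$.

Otherwise each $v\in V'$ has depth at least $b-1$ or is an inner vertex of
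a long corridor. By \eqref{F}, at least $\ell/4$ inner vertices of a long
corridor of length $\ell$ have depth greater than $\ell/8$. Again
$b|V'|=O(\Lambda)$.

Together with \eqref{pack} and \eqref{flow}, this gives
$\sum_vf(v)\le64\mu+O(\Lambda)=O(\mu)$. Hence $\mu=\Omega(W)$.

\subsection{Boards that are almost cycles}

Let $H\le N/10$, so that $n\ge0.9N$. As in \cite{NS}, we bound the traffic
on each edge of the cycle separately. We measure progress by the cyclic
orientation of triples, as in \cite{MY}.

Let $\Sigma$ be a series set of size $N-H$, lying on a cycle $C$. Each
component of $G-\Sigma$ contains exactly one arc of $C-\Sigma$, since a
path between two arcs would give a cycle through only a part of $\Sigma$.
List the vertices cyclically along $C$, so that each component is an
interval that begins and ends with the ends of its arc.

Call a component \emph{branched} if it contains a junction. Every edge
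joins consecutive vertices of the list or lies in a branched component.
Each branched component has at least $b$ vertices, and together they have
at most $H$.

Fix an edge $e$ from a vertex of $\Sigma$ to its successor. Number the
vertices $1,\dots,N$ so that $e$ joins $N$ to $1$, and rank the pebbles by
position. A pebble in position $j$ has rank between $j-b$ and $j$. To each
branched component $[s,t]$ associate the interval of ranks $[s-b,t]$, and
merge overlapping intervals into \emph{zones}. The zones have total size at
most $2H$.

A move along $e$ shifts all ranks cyclically by one. Any other move
preserves the ranks or permutes them within one zone. Say that two pebbles
\emph{meet} if at some time their ranks lie in the same zone. Initially at
most $2H^2$ pairs meet. A move along $e$ brings at most one new pebble into
each zone, so it adds at most $2H$ pairs.

Three pebbles of which no two meet keep their cyclic orientation. On
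average, half of all triples must change orientation. So on average at
least $\frac12\binom n3/(n-2)=n(n-1)/12$ pairs meet, and
\[
2H^2+2Hx_e\ge n(n-1)/12 .
\]
Hence $x_e=\Omega(N^2/H)$. Summing over the $N-H$ choices of $e$ gives
$\mu=\Omega(N^3/H)$. This completes the proof of Theorem \ref{main}. \qed

\section{Board Trees: Proof of Theorem \ref{tree}}\label{trees}

Here $b=n+2$ and a longest isthmus has $n$ vertices, so the puzzle is
feasible. Lemma \ref{sort} gives the upper bound. For the lower bound we
apply the phase argument of Hong and Kung \cite{HK} at every distance from
the center.

Give the vertices of the path the coordinates $-n,\dots,n$, and give the
pendant vertex the coordinate $0$. For any two pebbles, the difference of
their coordinates changes sign during a solution, and each move changes it
by at most one. So at some time both have coordinate $0$. We then say that
they \emph{meet}.

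Fix an integer $j$ with $1\le j\le n/8$, and put $s=4j$. Cut the solution
into consecutive phases. A phase ends as soon as $s$ different pebbles have
had coordinate $0$ during it. At most $\binom s2$ pairs meet in one phase.
So the number of complete phases is at least
\[
\binom n2\Big/\binom s2-1\ \ge\ \frac{n^2}{s^2}-1\ \ge\ \frac{n^2}{32j^2}.
\]

Only $2j$ vertices have a coordinate of absolute value less than $j$. So in
a complete phase at least $2j$ of the $s$ pebbles start outside these
vertices. Each of them crosses one of the two edges between absolute
coordinates $j$ and $j-1$. These two edges therefore carry at least
$n^2/(16j)$ moves.

Different values of $j$ concern different edges. Summing over $j$ gives at
least $\frac1{16}n^2\ln(n/8)$ moves. \qed

\section{Concluding Remarks}

Up to logarithmic factors, three things make a pebble motion puzzle hard:
the distances to be traveled, the detours forced by long corridors, and the
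lack of storage on a board that is almost a cycle. Theorem \ref{main} shows
that there is no further source of difficulty.

Three questions remain open. First, we do not know whether the factor
$\log b$ in Theorem \ref{main} is needed. Second, our local exchanges use
two blanks, so the single-blank puzzles of Wilson are not covered. There
the round trips should presumably be vertex-disjoint. Third, our lower
bound concerns the worst and the average instance. For a single instance,
the sum of the round-trip distances of the pebbles is not a lower bound, as
the rotation of a long cycle by one step shows. An approximation guarantee
for every instance would need a different bound.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\begin{proof}[Proof of Lemma \ref{sort}]
List the workspace as $u_0=z,u_1,\dots,u_g$, with every prefix connected.
To operate on the interval $p_{a+1},\dots,p_{a+g'}$, move the first $a$
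pebbles to $u_g,u_{g-1},\dots$ in turn, and slide the next $g'$ pebbles to
$p_1,\dots,p_{g'}$. This takes $O(g^2)$ moves and leaves a workspace of
size at least $g'+1$ containing $z$. By (P2) we can therefore recurse on
any interval at an extra cost of $O(g^2)$.

For $g=2$, let $w$ be a neighbor of $z$ other than $u_1$ and $p_1$. The set
$\{z,u_1,u_2,p_1,p_2,w\}$ has a spanning tree of depth at most two, rooted
at $z$, in which $z$ has degree at least three. This tree has three blanks
and no $3$-isthmus. By Theorem A the transposition takes $O(1)$ moves.

Let $X(s)$ be the cost of interchanging two adjacent intervals, each of
length at most $s$, that make up the whole path. Halve both intervals. Four
interchanges of halves suffice:
\[
a_1a_2b_1b_2\to a_1b_1a_2b_2\to b_1a_1a_2b_2\to b_1a_1b_2a_2\to
b_1b_2a_1a_2 .
\]
So $X(s)\le4X(\lceil s/2\rceil)+O(s^2)$, and $X(s)=O(s^2\log2s)$.

To bring a given subset of the pebbles to the front, do so in each half,
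and then make one interchange. The cost satisfies
$Y(g)\le2Y(\lceil g/2\rceil)+O(g^2\log2g)$, so $Y(g)=O(g^2\log2g)$.
Finally, to sort, bring the pebbles destined for the first half to the
front, and recurse on both halves. This gives the same recurrence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{swap}]
If a junction and one of its neighbors are blank, then the contents of any
two other neighbors can be transposed in six moves. Call this a
\emph{basic swap}.

(a) Take a spanning tree of $U$ containing all edges from $z$ to $U$. Each
of the two pebbles $p,p'$ is adjacent to $z$, or can slide along the tree
to a neighbor of $z$. If $z$ has three neighbors in $U$, let $w$ be one
that neither route uses. Otherwise let $w$ be a neighbor of $z$ outside
$U$.

In both cases $p$ can be transposed with the content of $w$ by sliding,
making a basic swap and sliding back. The same holds for $p'$. At most
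three such transpositions give $(p\,p')$.

(b) By (a) we may assume that $z$ has only one neighbor in $U$. Take a
shortest cycle containing the path $U$. Let $u$ be the other end of $U$.
Let $z^+$ and $u^-$ be the neighbors of $z$ and $u$ on the cycle outside
$U$. By minimality, a third neighbor $w$ of $z$ lies off the cycle.

In $O(L)$ moves we can shift the pebbles of the cycle so that the pebble on
$u^-$ crosses $U$ to $z^+$. By (P2), the basic swap $(z^+\,w)$ then yields
$(u^-\,w)$. Basic swaps also transpose any two pebbles adjacent to $z$, and
any two pebbles adjacent to $u$. Every required transposition is a product
of $O(1)$ of these.

(c) If some junction in $U$ has two neighbors in $U$, use (a). Otherwise
$U$ is a path ending at $z$ whose inner vertices have degree two. If its
other end is a leaf, both pebbles are adjacent to $z$ and a basic swap
suffices. If not, then $U$ lies on a cycle, because it is not a
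$\beta$-isthmus, and (b) applies.
\end{proof}

\end{document}
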